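\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\fd}{\mathrm{fd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[The $q$-Euler form for symplectic reflection algebras]{Etingof's conjecture on the $q$-Euler form for symplectic reflection algebras}
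\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof conjectured that the form $\sum_j(-q)^j\dim\Ext^j(M,N)$ on the Grothendieck group of finite-dimensional modules over a wreath product symplectic reflection algebra is nondegenerate unless $q$ is a root of unity. We prove this for all wreath products and all parameters. The same holds for every symplectic reflection algebra whose quotient singularity has a projective symplectic resolution, and for the rational Cherednik algebras of all complex reflection groups.
\end{abstract}

\subjclass[2020]{Primary 16G99, 16E30; Secondary 16E45, 20C08}
\keywords{Symplectic reflection algebra, Ext algebra, Euler form, perverse equivalence.}

\maketitle

\section{Introduction}

Symplectic reflection algebras were introduced by Etingof and Ginzburg \cite{EG02}. Such an algebra $H_c$ is attached to a finite group $G$ acting on a symplectic vector space $V$ of dimension $2n$. We always take the parameter $t$ of \cite{EG02} equal to $1$. The two main families are the rational Cherednik algebras of complex reflection groups and the algebras of the wreath products $\Gamma_n=S_n\ltimes\Gamma^n$, where $\Gamma\subset SL_2(\C)$ is finite.

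In \cite{Et12} Etingof formulated a series of conjectures which relate the finite-dimensional modules for wreath products to the basic representation of an affine Lie algebra. The number of simple modules was subsequently studied by means of quantized quiver varieties and wall-crossing functors, see \cite{BL21}, \cite{Lo17c}. A different conjecture in this series concerns all the extension groups between these modules. Define the \emph{$q$-Euler form} on the Grothendieck group of finite-dimensional $H_c$-modules by
$$
(M,N)_q=\sum_{j\geq 0}(-q)^j\dim\Ext^j_{H_c}(M,N)
$$
for simple $M,N$, and extend it bilinearly. Then \cite[Conjecture 4.7]{Et12} states that for $G=\Gamma_n$ this form is nondegenerate whenever $q$ is not a root of unity.

For $n=1$ the form is given by a $q$-deformed Cartan matrix of finite type. This case, and the case in which the parameter of the transpositions is zero, are treated in \cite{Et12}. Gordon and Losev \cite{GL14} proved the conjecture for cyclic $\Gamma$ under restrictions on the parameters, using category $\cO$. For non-cyclic $\Gamma$ there is no category $\cO$, and we know of no earlier result beyond the cases in \cite{Et12}.

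In this paper we prove the conjecture in full, and for a larger class of groups. Let $L_1,\dots,L_r$ be the simple finite-dimensional $H_c$-modules and let $\mathcal E(q)=\big((L_i,L_j)_q\big)$ be the Gram matrix. Our main result is the following (cf. Section \ref{sec:proof}).

\begin{Th}\label{thm:main}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(R)] $V/G$ admits a projective symplectic resolution;
\item[(C)] $V=\h\oplus\h^*$ and $G\subset GL(\h)$ is a complex reflection group.
\end{itemize}
Then for every parameter $c$:
\begin{enumerate}[a)]
\item all roots of $\det\mathcal E(q)$ are roots of unity;
\item the entries of $\mathcal E(q)^{-1}$ have poles of order at most $n$;
\item $\mathcal E(q)$ is symmetric, and it is positive definite for $-1<q<1$.
\end{enumerate}
\end{Th}

The Hilbert scheme of $n$ points on the minimal resolution of $\C^2/\Gamma$ is a projective symplectic resolution of $\C^{2n}/\Gamma_n$. Hence we have

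\begin{Co}
Conjecture 4.7 of \cite{Et12} holds for all $\Gamma$, all $n$ and all parameters.
\end{Co}

The proof does not use a classification of the $L_i$. We show that the Taylor coefficients of $\mathcal E(q)^{-1}$ grow polynomially and then apply Kronecker's theorem. This last step is familiar from the theory of graded algebras of finite global dimension, cf. \cite{SZ97}. The bound on the coefficients combines two tools.

The first is the formality of $\RHom(L,L)$, where $L=\bigoplus L_i$. We prove it in Section \ref{sec:harmonic} by a finite-dimensional version of the harmonic metric arguments of Corlette and Simpson \cite{Co88}, \cite{Si92}, with quaternionic K\"ahler identities as in \cite{Ve96} and the formality argument of \cite{DGMS75}. For related formality results on holomorphic symplectic manifolds see \cite{Ml26}.

The second is a sequence of finite-dimensional complexes of polynomial size which approximate an injective hull of $L$ (cf. Theorem \ref{thm:approx}). In Section \ref{sec:powers} we cut these complexes out of high powers of a perverse autoequivalence. The perversity of the functors involved is due to Bezrukavnikov and Losev \cite{BL21} and to Losev \cite{Lo17b}, \cite{Lo17c}. The idea of approximating a projection by powers of a full twist is known from link homology \cite{Ro14}, \cite{EH18}. In Section \ref{sec:euler} we use the two tools to bound the cohomology of the bar complex of $\Ext^*(L,L)$.

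\section{Preliminaries}

\subsection{Symplectic reflection algebras}
Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n>0$, let $G\subset Sp(V)$ be finite, and let $\mathcal S$ be the set of $s\in G$ with $\operatorname{rk}(s-1)=2$. For $s\in\mathcal S$ let $\omega_s$ be the skew form which has kernel $V^s$ and agrees with $\omega$ on $\im(s-1)$. For a conjugation invariant function $c:\mathcal S\to\C$, the algebra $H=H_c$ is the quotient of $TV\rtimes G$ by the relations
$$
uv-vu=\omega(u,v)+\sum_{s\in\mathcal S}c(s)\omega_s(u,v)s,\qquad u,v\in V.
$$
By \cite[Theorem 1.3]{EG02}, $\operatorname{gr}H=SV\rtimes G$. So $H$ is Noetherian of finite global dimension. It has finitely many simple finite-dimensional modules $L_1,\dots,L_r$, see \cite{ES10} and its appendix. We assume that $r>0$, since otherwise there is nothing to prove. Then $V^G=0$, because $V^G$ generates a Weyl algebra inside $H$. Put
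$$
L=L_1\oplus\dots\oplus L_r,\qquad E=\bigoplus_{w\geq0}E^w,\qquad E^w=\Ext^w_H(L,L).
$$

For a Noetherian algebra $A$ we write $A\md$ for the category of finitely generated left modules. The subscript $\fd$ denotes the full subcategory of a bounded derived category formed by the complexes with finite-dimensional cohomology. We put $\mathsf H_i(X)=\mathsf H^{-i}(X)$ and $\Ext^i(X,Y)=\Hom(X,Y[i])$. The sum of the lengths of all $\mathsf H^i(X)$ is denoted by $\ell(X)$. It is subadditive in distinguished triangles.

\subsection{The Koszul complex}\label{sec:koszul}
Let $M$ be a finite-dimensional $H$-module. Consider the graded algebras
$$
\Omega=\textstyle\bigwedge V^*\otimes\End_\C M,\qquad C=\Omega^G.
$$
Let $v_p$ and $\xi^p$ be dual bases of $V$ and $V^*$, let $a_p$ be the action of $v_p$ on $M$, and put $a=\sum_p\xi^p\otimes a_p\in C^1$. The defining relations of $H$ say that
\begin{equation}\label{eq:a2}
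a^2=\omega\otimes1+\sum_{s\in\mathcal S}c(s)\,\omega_s\otimes s .
\end{equation}
Let $Z\subset\Omega^2$ be the span of $\omega\otimes 1$ and of all $\omega_s\otimes s$.

\begin{Lem}\label{lem:central}
The elements of $Z$ commute with $C$.
\end{Lem}

\begin{proof}
The form $\omega_s$ spans the top exterior power of $(s-1)V^*$. Hence $\omega_s\wedge s\xi=\omega_s\wedge\xi$ for all $\xi\in\bigwedge V^*$. If $\alpha=\sum\xi_i\otimes f_i$ is $G$-invariant, then
$$
(\omega_s\otimes s)\alpha=\sum(\omega_s\wedge s\xi_i)\otimes(sf_is^{-1})s=\alpha(\omega_s\otimes s).
$$
The element $\omega\otimes 1$ is central in $\Omega$.
\end{proof}

It follows that the supercommutator $d=[a,\cdot\,]$ satisfies $d^2=0$ on $C$. The next statement is a standard consequence of the PBW theorem, cf. \cite[Section 2]{EG02}. We include the proof because we need the product on $C$.

\begin{Pro}\label{pro:koszul}
\begin{enumerate}[a)]
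\item There are a finite projective resolution $K$ of $M$ and a quasi-isomorphism of dg algebras $(C,d)\to\End_H(K)$.
\item $\Ext^i_H(M,H)=0$ for $i\neq2n$, and $\dim\Ext^{2n}_H(M,H)=\dim M$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $\iota$ be the action of $\bigwedge V^*$ on $\bigwedge V$ by contractions, and let $\rho(h)$ be the right multiplication by $h$ on $H$. The algebra $\Omega$ acts on $H\otimes\bigwedge V\otimes M$ by $\xi\otimes f\mapsto1\otimes\iota(\xi)\otimes f$. This action supercommutes with $R=\sum_p\rho(v_p)\otimes\iota(\xi^p)\otimes1$. Both $R$ and the elements of $C$ descend to $H$-linear operators on the projective module
$$
K=H\otimes_{\C G}\big(\textstyle\bigwedge V\otimes M\big),
$$
where $\bigwedge^jV$ is placed in degree $-j$. By the relations of $H$,
$$
R^2=-1\otimes\iota(\omega)\otimes1-\sum_sc(s)\,\rho(s)\otimes\iota(\omega_s)\otimes1 .
$$
The image of $\iota(\omega_s)$ is fixed by $s$, so \eqref{eq:a2} gives $R^2=-a^2$ on $K$. Hence $\partial=a-R$ is a differential. For the PBW filtration, the associated graded complex is the Koszul complex $SV\otimes\bigwedge V\otimes M$. Therefore $K$ is a resolution of $M$.

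For $\alpha\in C$ we have $[\partial,\alpha]=d\alpha$, so $C\to\End_H(K)$ is a homomorphism of dg algebras. Its composition with the quasi-isomorphism $\End_H(K)\to\Hom_H(K,M)$ is bijective. This shows a).

The complex $\Hom_H(K,H)$ has an exhaustive filtration, bounded below, whose associated graded is the Koszul complex $\Hom_G(\bigwedge V\otimes M,SV\rtimes G)$. The cohomology of the latter is $\Hom_G(M,\C G)$ in degree $2n$. This gives b).
\end{proof}

\subsection{Harish-Chandra bimodules}
In this subsection we assume (R). Let $\widetilde Y\to Y=V/G$ be a projective symplectic resolution. Its filtered quantizations are parametrized by $\lambda\in H^2(\widetilde Y,\C)$, and their algebras of global sections $A_\lambda$ satisfy $\operatorname{gr}A_\lambda=\C[Y]$, see \cite{BPW16}. The variety $Y$ has finitely many symplectic leaves. The slices to the leaves are again quotient singularities, and in particular they are conical.

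An $(A_\mu,A_\lambda)$-bimodule $B$ is \emph{Harish-Chandra} if it has a compatible filtration such that $\operatorname{gr}B$ is a finitely generated $\C[Y]$-module and $[x,B_{\leq j}]\subset B_{\leq i+j-2}$ for every element $x$ of degree at most $i$ in the universal quantization \cite[Section 2.4]{Lo17c}. Such a bimodule is finitely generated on each side. The support of $\operatorname{gr}B$ is denoted by $\Var(B)$.

\begin{Pro}\label{pro:HC}
\begin{enumerate}[a)]
\item \cite[Section 2.4]{Lo17c} Subquotients of Harish-Chandra bimodules, and the Tor groups between them, are Harish-Chandra.
\item \cite[Section 4]{Lo17a} Harish-Chandra $A_\lambda$-bimodules have finite length.
\item \cite[Lemmas 3.5 and 3.7]{Lo17c} For each leaf $\mathcal L$ there is a functor $B\mapsto B_\dagger$ from Harish-Chandra $A_\lambda$-bimodules with $\Var(B)\subset\overline{\mathcal L}$ to finite-dimensional bimodules over a quantization of the slice to $\mathcal L$. It has a right adjoint $N\mapsto N^\dagger$, and $B_\dagger\neq0$ if $\Var(B)=\overline{\mathcal L}$.
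\end{enumerate}
\end{Pro}

We will use the following consequence.

\begin{Co}\label{cor:finite}
There are finitely many simple Harish-Chandra $A_\lambda$-bimodules up to isomorphism.
\end{Co}

\begin{proof}
Let $S$ be such a bimodule and $I$ its left annihilator. Then $I$ is prime. Since $A_\lambda/I$ has finite length as a bimodule, it has a smallest nonzero ideal. The ring $A_\lambda$ is Jacobson, so $I$ is primitive. As $S$ is finitely generated on each side, $\Var(S)=\Var(A_\lambda/I)$. By Ginzburg's irreducibility theorem \cite{Gi03}, this is the closure of a single leaf $\mathcal L$.

Let $N$ be a simple quotient of $S_\dagger$. By adjunction $S$ embeds in $N^\dagger$, which has finite length. There are finitely many leaves. For each leaf there are finitely many $N$, because a filtered quantization of a variety with finitely many leaves has finitely many simple finite-dimensional modules \cite{ES10}.
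\end{proof}

\subsection{Perverse equivalences}
Let $\cA=\cA_0\supset\dots\supset\cA_n\supset\cA_{n+1}=0$ be a filtration of an abelian category by Serre subcategories, and let $\cA'$ be filtered in the same way.

\begin{Def}\label{def:perverse}
A triangulated equivalence $F:D^b(\cA)\to D^b(\cA')$ is \emph{perverse of step $k$} if for every $j$:
\begin{itemize}
\item[(P1)] $F$ restricts to an equivalence between the complexes with homology in $\cA_j$ and those with homology in $\cA'_j$;
\item[(P2)] $\mathsf H_i(FM)\in\cA'_{j+1}$ for all $M\in\cA_j$ and $i\neq kj$;
\item[(P3)] $M\mapsto\mathsf H_{kj}(FM)$ induces an equivalence $\cA_j/\cA_{j+1}\to\cA'_j/\cA'_{j+1}$.
\end{itemize}
\end{Def}

The composition $F'F$ of two perverse equivalences of step $1$ is perverse of step $2$. Indeed, for $M\in\cA_j$ the truncation triangles of $FM$ identify $\mathsf H_i(F'FM)$ with $\mathsf H_{i-j}(F'\mathsf H_j(FM))$, naturally in $M$, modulo the next term of the filtration.

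Under (R) we filter $\cA=A_\lambda\md$ by
$$
\cA_j=\{M\mid\GK(A_\lambda/\Ann M)\leq2(n-j)\}.
$$
Thus $\cA_n$ consists of the finite-dimensional modules. Let $e\in\C G$ be the averaging idempotent.

\begin{Th}\label{thm:R}
Assume (R).
\begin{enumerate}[a)]
\item \cite[Section 1 and Theorem 1.2]{Lo21} There is an affine bijection $c\mapsto\lambda(c)$ onto $H^2(\widetilde Y,\C)$ such that $eH_ce\simeq A_{\lambda(c)}$. If $\lambda(c)-\lambda(c')$ is the class of a line bundle, then $D^b(H_c\md)\simeq D^b(H_{c'}\md)$.
\item \cite[Theorem 5.5]{Et12} If $eH_ce$ has finite global dimension, then it is Morita equivalent to $H_c$.
\item \cite[Theorem 3.1]{Lo17c} Fix $\lambda$ and an ample class $\chi$, and put $\lambda^\pm=\lambda\pm\nu\chi$, where the integer $\nu$ is sufficiently large and divisible. Then the algebras $A_{\lambda^\pm}$ have finite global dimension, and there are Harish-Chandra bimodules $B^\pm$ such that
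$$
B^\pm\otimes^{\mathbf L}_{A_{\lambda^\mp}}(\cdot):D^b(A_{\lambda^\mp}\md)\to D^b(A_{\lambda^\pm}\md)
$$
are perverse equivalences of step $1$.
\end{enumerate}
\end{Th}

For wreath products the derived equivalences in a) were constructed in \cite[Section 5]{GL14}. The functors in c) are the long wall-crossing functors. For $\nu$ as stated, abelian localization holds for $\lambda^+$ and $-\lambda^-$ in the chamber of $\chi$, and for $\lambda^-$ and $-\lambda^+$ in the opposite chamber \cite[Section 5.3]{BPW16}. The common face of these chambers is $\{0\}$, so the genericity condition in \cite[Theorem 3.1]{Lo17c} is vacuous.

Now assume (C). Let $\cO^+$ and $\cO^-$ be the categories of finitely generated $H$-modules on which $\h$, respectively $\h^*$, acts locally nilpotently. They are highest weight categories with finitely many simple objects, and they contain all finite-dimensional modules \cite{GGOR03}. We filter them by $\cO^\pm_j=\{M\mid\GK M\leq n-j\}$.

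\begin{Th}\label{thm:C}
Assume (C).
\begin{enumerate}[a)]
\item The functors $D^b(\cO^\pm)\to D^b(H\md)$ are fully faithful.
\item \cite[Section 4]{GGOR03}, \cite[Section 2]{Lo17b} The composition of $\RHom_H(\cdot,H)[n]$ with the restricted linear dual defines perverse equivalences $D^b(\cO^\pm)\to D^b(\cO^\mp)$ of step $1$.
\end{enumerate}
\end{Th}

Part a) is stated in \cite[Proposition 4.4]{Et12} for cyclic wreath products, and it holds for every $G$. Indeed, for a standard module $\Delta(\tau)$ and a costandard module $\nabla(\tau')$, the Koszul resolution of $\Delta(\tau)$ gives $\RHom_H(\Delta(\tau),\nabla(\tau'))=\Hom_G(\tau,\tau')$. The same formula holds in $D^b(\cO^\pm)$, and each of the two families generates this category.

\section{Harmonic forms}\label{sec:harmonic}

In this section $G$ is arbitrary. We use the notation of Section \ref{sec:koszul} with $M=L$.

\subsection{Harmonic metrics}
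The group $G$ lies in a maximal compact subgroup $Sp(n)\subset Sp(V)$. Thus $V^*$ has a $G$-invariant Hermitian product and an orthonormal basis $x_1,y_1,\dots,x_n,y_n$ with $\omega=\sum x_i\wedge y_i$. The antilinear map $J$ given by $Jx_i=y_i$, $Jy_i=-x_i$ commutes with $G$. We take this basis as $\{\xi^p\}$ and write $J\xi^p=\varepsilon_p\xi^{\bar p}$, where $\varepsilon_p=\pm1$ and $\varepsilon_{\bar p}=-\varepsilon_p$.

Extend $J$ to an antilinear automorphism of $\bigwedge V^*$. It fixes $\omega$. It also fixes each $\omega_s$, because it preserves the decomposition $V^*=(s-1)V^*\oplus(V^*)^s$. Let $\mathsf e_p$ be the left multiplication by $\xi^p$ on $\bigwedge V^*$, let $\mathsf i_p$ be its adjoint, and let
$$
\Lambda=\frac12\sum_p\varepsilon_p\,\mathsf i_{\bar p}\,\mathsf i_p
$$
be the adjoint of the multiplication by $\omega$. Then
\begin{equation}\label{eq:lambda}
[\Lambda,\mathsf e_p]=\varepsilon_p\mathsf i_{\bar p},\qquad\Lambda(\xi^p\wedge J\xi^{p'})=\delta_{pp'}.
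\end{equation}

\begin{Lem}\label{lem:twoform}
If $\varphi\in\bigwedge^2V^*$ and $J\varphi=\varphi$, then $\Lambda^2(\varphi\wedge\varphi)=2(\Lambda\varphi)^2-2|\varphi|^2$.
\end{Lem}

\begin{proof}
Write $\varphi(u,v)=\omega(Qu,v)$. The operator $Q$ is self-adjoint for $\omega$ and commutes with the quaternionic structure of $V$. Hence it is Hermitian and its eigenspaces are quaternionic subspaces. After applying an element of $Sp(n)$ we may assume that $\varphi=\sum t_i\,x_i\wedge y_i$ with $t_i\in\mathbb R$. Both sides are then equal to $4\sum_{i<j}t_it_j$.
\end{proof}

The following is the usual Kempf--Ness argument, cf. \cite{Ki94}.

\begin{Lem}\label{lem:metric}
There is a $G$-invariant Hermitian product on $L$ for which the $L_i$ are orthogonal and $\sum_p[a_p,a_p^*]=0$.
\end{Lem}

\begin{proof}
It is enough to treat one simple module $L_i$. Fix a $G$-invariant Hermitian product on it. The reductive group $GL(L_i)^G$ acts on $(V^*\otimes\End L_i)^G$. If a one-parameter subgroup has a limit at $a$, then its weight filtration consists of submodules, so the subgroup is scalar. By the Hilbert--Mumford criterion the orbit of $a$ is closed. We may therefore assume that $\sum\tr(a_pa_p^*)$ is minimal on this orbit.

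Differentiating along $\exp(tu)$ gives $\tr\big(u\sum[a_p,a_p^*]\big)=0$ for every Hermitian $u\in\End_GL_i$. The operator $\sum[a_p,a_p^*]$ is itself Hermitian and $G$-invariant, so it is zero.
\end{proof}

Fix such a product. Define an antilinear $G$-equivariant map $\sigma:\Omega\to\Omega$ by $\sigma(\xi\otimes f)=J\xi\otimes f^*$. For homogeneous $\alpha,\beta$ we have
$$
\sigma(\alpha\beta)=(-1)^{|\alpha||\beta|}\sigma(\beta)\sigma(\alpha),\qquad\sigma^2(\alpha)=(-1)^{|\alpha|}\alpha .
$$
Put $b=\sigma(a)=\sum_pJ\xi^p\otimes a_p^*\in C^1$ and $d'=[b,\cdot\,]$. Then
\begin{equation}\label{eq:sigma}
\sigma d=-d'\sigma .
\end{equation}

\begin{Lem}\label{lem:flat}
On $C$ we have $(d')^2=0$ and $dd'+d'd=0$.
\end{Lem}

\begin{proof}
The first equality follows from \eqref{eq:sigma} and $d^2=0$. For the second it suffices to show that
$$
\Theta=ab+ba=\sum_{p,p'}(\xi^p\wedge J\xi^{p'})\otimes[a_p,a_{p'}^*]
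$$
is zero. We have $\sigma\Theta=\Theta$. Also $\Lambda\Theta=0$, by \eqref{eq:lambda} and Lemma \ref{lem:metric}. Choose a basis $f_\mu$ of $\End L$ consisting of Hermitian operators with $\tr(f_\mu f_{\mu'})=\delta_{\mu\mu'}$, and write $\Theta=\sum\varphi_\mu\otimes f_\mu$. Then $J\varphi_\mu=\varphi_\mu$ and $\Lambda\varphi_\mu=0$.

The map $\tr:\Omega\to\bigwedge V^*$ vanishes on supercommutators, so $\tr\circ\, d=0$. Since $\Theta=db$ and $d^2b=0$, we get
$$
\sum_\mu\varphi_\mu\wedge\varphi_\mu=\tr(\Theta^2)=\tr\big(d(b\cdot db)\big)=0 .
$$
Applying $\Lambda^2$ and Lemma \ref{lem:twoform}, we obtain $\sum|\varphi_\mu|^2=0$.
\end{proof}

\subsection{Formality}

\begin{Pro}\label{pro:formal}
\begin{enumerate}[a)]
\item The dg algebra $(C,d)$ is connected by quasi-isomorphisms of dg algebras to $E$ with the zero differential.
\item $\dim\Ext^w_H(L_i,L_j)=\dim\Ext^w_H(L_j,L_i)$ for all $i,j,w$.
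\end{enumerate}
\end{Pro}

\begin{proof}
Equip $\End L$ with the product $\tr(fg^*)$ and $C\subset\Omega$ with the induced product. Then
\begin{align*}
d&=\sum_p\mathsf e_p\otimes\ad a_p, & d^*&=\sum_p\mathsf i_p\otimes\ad a_p^*,\\
d'&=\sum_p\varepsilon_p\mathsf e_{\bar p}\otimes\ad a_p^*, & d'^*&=\sum_p\varepsilon_p\mathsf i_{\bar p}\otimes\ad a_p .
\end{align*}
These operators and $\Lambda$ commute with $G$, so they preserve $C$. By \eqref{eq:lambda},
$$
[\Lambda,d]=d'^*,\qquad[\Lambda,d']=-d^*.
$$
Take the commutator of $\Lambda$ with the two identities of Lemma \ref{lem:flat}. We obtain
$$
d^*d'+d'd^*=0,\qquad dd^*+d^*d=d'd'^*+d'^*d'
$$
on $C$. Denote the common Laplacian by $\square$ and its kernel by $\mathcal H$. Since $C$ is finite-dimensional, $\mathcal H$ maps isomorphically onto the cohomology of $d$ and onto that of $d'$, and
$$
\ker d'=\mathcal H\oplus\im d'.
$$
The subspace $\im d'$ is stable under $d$ and $d^*$, and $\square$ is invertible on it. Hence $(\im d',d)$ is acyclic.

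As $d'$ is a derivation, $\ker d'$ is a subalgebra and $\im d'$ is an ideal in it. Therefore
$$
(C,d)\longleftarrow(\ker d',d)\longrightarrow(\ker d'/\im d',0)
$$
are quasi-isomorphisms of dg algebras. The last algebra is $E$ by Proposition \ref{pro:koszul}. This proves a).

Let $1_i\in C^0$ be the orthogonal projection onto $L_i$. All the operators above preserve each $1_jC1_i$. By \eqref{eq:sigma}, $\sigma$ gives an antilinear bijection from the $d$-cohomology of $1_jC1_i$ to the $d'$-cohomology of $1_iC1_j$. The latter is $1_i\mathcal H1_j$, which is also the $d$-cohomology of $1_iC1_j$. This proves b).
\end{proof}

\section{Powers of perverse equivalences}\label{sec:powers}

\subsection{A growth estimate}

\begin{Lem}\label{lem:growth}
Let $\mathcal D$ be a triangulated category with a bounded t-structure. Suppose that the heart has finitely many simple objects and that all its objects have finite length. Assign to each simple object a \emph{level} in $\{0,\dots,n\}$. Let $T$ be a triangulated endofunctor such that for every simple $S$ of level $j$:
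\begin{enumerate}[(i)]
\item all composition factors of $\bigoplus_i\mathsf H_i(TS)$ have level at least $j$;
\item at most one of them, counted with multiplicity, has level $j$, and it occurs in $\mathsf H_{2j}(TS)$.
\end{enumerate}
Then for every $X\in\mathcal D$ we have $\ell(T^mX)=O(m^n)$. Moreover, there is $\beta$ such that for all $m\geq 0$ and $i>(2n-2)m+\beta$, all composition factors of $\mathsf H_i(T^mX)$ have level $n$.
\end{Lem}

\begin{proof}
Choose $\gamma>0$ such that for every simple $S$ we have $\ell(TS)\leq\gamma$ and $\mathsf H_i(TS)=0$ for $i>\gamma$. Let $\ell_j(m)$ be the number of composition factors of level $j$ in the homology of $T^mX$. Let $\delta_j(m)$ be the largest homological degree in which such a factor occurs, or $-\infty$ if there is none.

The object $T^mX$ is an iterated extension of objects $S[i]$, one for each composition factor $S$ of each $\mathsf H_i(T^mX)$. Applying $T$ and the long exact sequences of homology, we get
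\begin{align*}
\ell_j(m+1)&\leq\ell_j(m)+\gamma\sum_{i<j}\ell_i(m),\\
\delta_j(m+1)&\leq\max\Big\{\delta_j(m)+2j,\ \gamma+\max_{i<j}\delta_i(m)\Big\}.
\end{align*}
The first inequality gives $\ell_j(m)=O(m^j)$ by induction on $j$. If $\mathsf H_i(X)=0$ for $i>i_0$, then the second gives $\delta_j(m)\leq2jm+j\gamma+i_0$ by induction on $m$. So we can take $\beta=n\gamma+i_0$.
\end{proof}

\subsection{Moderate objects}
Let $\cA$ be one of the filtered categories $A_\lambda\md$ or $\cO^+$, and let $T$ be a perverse autoequivalence of $D^b(\cA)$ of step $2$. Put $U=T[-2n]$. By Definition \ref{def:perverse} with $j=n$, the functor $U$ restricts to a t-exact autoequivalence of $D^b_\fd(\cA)$. In particular $U$ and $U^{-1}$ preserve $\ell$ on this subcategory.

\begin{Def}\label{def:moderate}
An object $P\in D^b(\cA)$ is \emph{moderate} for $T$ if there is an integer $\beta$ such that the truncations $\tau_{<2m-\beta}\,U^mP$, $m\geq1$, belong to $D^b_\fd(\cA)$ and
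$$
\ell(\tau_{<2m-\beta}\,U^mP)=O(m^n).
$$
\end{Def}

The truncations here refer to cohomological degrees. The condition is preserved when $\beta$ is increased. Hence moderate objects are closed under shifts, cones and direct summands. Note also that
\begin{equation}\label{eq:degrees}
\mathsf H^i(U^mP)=\mathsf H_{2nm-i}(T^mP),
\end{equation}
and that $i<2m-\beta$ is equivalent to $2nm-i>(2n-2)m+\beta$.

\begin{Pro}\label{pro:modR}
Assume (R). There are a quantization $A=A_\lambda$, an equivalence $\Phi:D^b(H\md)\to D^b(A\md)$ which identifies the subcategories $D^b_\fd$, and a perverse autoequivalence $T$ of $D^b(A\md)$ of step $2$ for which all objects are moderate.
\end{Pro}

\begin{proof}
Apply Theorem \ref{thm:R}, c) to $\lambda(c)$ and put $A=A_{\lambda^+}$, $\cA=A\md$. Parts a) and b) of that theorem give $\Phi$. Over a Noetherian algebra of finite global dimension, a complex $X$ lies in $D^b_\fd$ if and only if $\bigoplus_i\Ext^i(X',X)$ is finite-dimensional for every $X'\in D^b$. So $\Phi$ identifies these subcategories. The functor
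$$
T=B^+\otimes^{\mathbf L}_{A_{\lambda^-}}B^-\otimes^{\mathbf L}_A(\cdot)
$$
is perverse of step $2$. Since $A$ has finite global dimension, it remains to show that the free module $A$ is moderate.

Let $\mathcal B$ be the Serre category of $A$-bimodules of finite length whose composition factors are Harish-Chandra. Let $\mathcal D$ be the full subcategory of the bounded derived category of bimodules formed by the complexes with homology in $\mathcal B$. By Proposition \ref{pro:HC}, $A\in\mathcal B$ and the formula for $T$ defines an endofunctor of $\mathcal D$. This endofunctor is compatible with forgetting the right action. By Corollary \ref{cor:finite}, $\mathcal B$ has finitely many simple objects. Say that a simple bimodule $S$ has level $j$ if, as a left module, it lies in $\cA_j$ but not in $\cA_{j+1}$.

We verify the hypotheses of Lemma \ref{lem:growth}. Condition (i) follows from (P1). By (P2), factors of level $j$ can only occur in $S'=\mathsf H_{2j}(TS)$. Let $\pi:\cA_j\to\cA_j/\cA_{j+1}$ be the quotient functor. Right multiplications define actions of $A^{\mathrm{op}}$ by endomorphisms of $\pi S$ and of $\pi S'$.

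Consider a subobject of $\pi S$ stable under this action. Since $S$ is Noetherian on the left, there is a largest left submodule $N\subset S$ which represents it. For $x\in A$ we have $\pi(N+Nx)=\pi N$, so $Nx\subset N$. Thus $N$ is $0$ or $S$. By (P3) and functoriality, $\pi S'$ also has no proper nonzero stable subobject. If the bimodule $S'$ had two composition factors of level $j$, a term of a composition series lying between them would give such a subobject. This proves (ii).

Now apply Lemma \ref{lem:growth} to $X=A$. The simple bimodules of level $n$ are finite-dimensional and finite in number, so their lengths as left modules are bounded. By \eqref{eq:degrees}, $A$ is moderate.
\end{proof}

\begin{Pro}\label{pro:modC}
Assume (C). There is a perverse autoequivalence of $D^b(\cO^+)$ of step $2$ for which all objects are moderate.
\end{Pro}

\begin{proof}
Let $T$ be the composition of the two equivalences of Theorem \ref{thm:C}, b). Give a simple module $S$ the level $n-\GK S$. The hypotheses of Lemma \ref{lem:growth} follow from (P1)--(P3), and we conclude by \eqref{eq:degrees}.
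\end{proof}

\subsection{Finite-dimensional approximations}

\begin{Th}\label{thm:approx}
Assume (R) or (C). For all sufficiently large $m$ there are complexes $X_m\in D^b_\fd(H\md)$ such that:
\begin{enumerate}[a)]
\item $\Ext^i(L,X_m)=0$ for all $i\leq m$, $i\neq0$;
\item $\Hom(L_j,X_m)\neq0$ for $j=1,\dots,r$;
\item $\ell(X_m)=O(m^n)$.
\end{enumerate}
\end{Th}

\begin{proof}
In case (R) take $\cA=A\md$, $\Phi$ and $T$ from Proposition \ref{pro:modR}, and put $F_j=\Phi(L_j)$, $P=\Phi(H[2n])$. In case (C) take $\cA=\cO^+$ and $T$ from Proposition \ref{pro:modC}, put $F_j=L_j$, and let $P$ be the injective hull of $L$ in $\cO^+$. In both cases $F_j\in D^b_\fd(\cA)$, the object $P$ is moderate, and
\begin{equation}\label{eq:P}
\Ext^i(F_j,P)=0\ \text{ for }i\neq0,\qquad\Hom(F_j,P)\neq0.
\end{equation}
In case (R) this is Proposition \ref{pro:koszul}, b).

Let $\beta$ be as in Definition \ref{def:moderate}, and put
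$$
X'_m=U^{-m}\tau_{<2m-\beta}\,U^mP,\qquad Y_m=U^{-m}\tau_{\geq2m-\beta}\,U^mP .
$$
We have a distinguished triangle $X'_m\to P\to Y_m$, where $X'_m\in D^b_\fd(\cA)$ and $\ell(X'_m)=O(m^n)$. Choose $i_0$ such that the cohomology of all $F_j$ lies in degrees at most $i_0$. The same is then true for $U^mF_j$. Therefore
$$
\Ext^i(F_j,Y_m)=\Ext^i(U^mF_j,\tau_{\geq2m-\beta}\,U^mP)=0
$$
for $i<2m-\beta-i_0$. If $m>\beta+i_0$, it follows that $\Ext^i(F_j,X'_m)\simeq\Ext^i(F_j,P)$ for all $i\leq m$.

In case (C) put $X_m=X'_m$ and use \eqref{eq:P} and Theorem \ref{thm:C}, a). In case (R) put $X_m=\Phi^{-1}(X'_m)$. Then a) and b) follow from \eqref{eq:P}. The algebra $A$ has finitely many simple finite-dimensional modules, so by subadditivity $\Phi^{-1}$ multiplies $\ell$ by at most a constant. This gives c).
\end{proof}

\section{The \texorpdfstring{$q$}{q}-Euler form}\label{sec:euler}

\subsection{The bar complex}
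We regard $E$ as a dg algebra with zero differential. Its degree zero part is $E^0=\bigoplus_i\C1_i$. Put $E^+=\bigoplus_{w>0}E^w$ and consider $E^0=E/E^+$ as an $E$-module. For a right dg module $N$, the derived tensor product $N\otimes^{\mathbf L}_EE^0$ is computed by the reduced bar complex
$$
\mathsf B(N)=\bigoplus_{k\geq0}N\otimes_{E^0}\big(E^+[1]\big)^{\otimes k},
$$
where all tensor products are over $E^0$. The complex $\mathsf B(E^0)$ is the direct sum of subcomplexes $\mathsf B_w$, $w\geq0$, where $\mathsf B_w$ is spanned by the tensors whose factors have total degree $w$ in $E$. Its part with $k$ factors has cohomological degree $w-k$, and $0\leq k\leq w$. So $\mathsf B_w$ is finite-dimensional and lies in degrees $0,\dots,w$.

\begin{Lem}\label{lem:trunc}
If $\mathsf H^i(N)=0$ for $i<i_0$, then $N$ has a quasi-isomorphic dg submodule concentrated in degrees at least $i_0$. Consequently $\mathsf H^i(\mathsf B(N))=0$ for $i<i_0$.
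\end{Lem}

\begin{proof}
Since $E^0$ is semisimple, the coboundaries in $N^{i_0}$ have an $E^0$-stable complement. Its sum with $\bigoplus_{i>i_0}N^i$ is the required submodule. The second statement follows because $E^+[1]$ lies in non-negative degrees.
\end{proof}

\begin{Pro}\label{pro:bar}
Let $m\geq1$ and let $X\in D^b_\fd(H\md)$ satisfy conditions a) and b) of Theorem \ref{thm:approx}. Then
$$
\sum_{w<m}\dim\mathsf H^*(\mathsf B_w)\leq\ell(X).
$$
\end{Pro}

\begin{proof}
By Propositions \ref{pro:koszul} and \ref{pro:formal}, $\RHom_H(L,\cdot)$ gives a triangulated functor $\Psi$ from $D^b(H\md)$ to the derived category of right dg $E$-modules, such that
$$
\Psi(L_j)\simeq1_jE,\qquad\mathsf H^i(\Psi X)1_j=\Ext^i(L_j,X).
$$
Put $N=\Psi(X)$. The cohomology of $\mathsf B(1_jE)$ is one-dimensional, and $X$ is an iterated extension of $\ell(X)$ shifts of the modules $L_j$. Hence
\begin{equation}\label{eq:upper}
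\dim\mathsf H^*(\mathsf B(N))\leq\ell(X).
\end{equation}

By a) and Lemma \ref{lem:trunc} we may assume that $N$ lies in non-negative degrees. Then $N_0=\mathsf H^0(N)$ is an $E^0$-submodule of $N^0$. Choose an $E^0$-linear retraction $N^0\to N_0$ and extend it by zero in positive degrees. This is a morphism of dg modules $N\to N_0$, where $E^+$ acts on $N_0$ by zero. Complete it to a distinguished triangle $N'\to N\to N_0$.

By a), $\mathsf H^i(N')=0$ for $i\leq m$. By Lemma \ref{lem:trunc} the same holds for $\mathsf B(N')$. Therefore
$$
\mathsf H^i(\mathsf B(N))\simeq\mathsf H^i(\mathsf B(N_0))\quad\text{for }i<m .
$$
By b), $E^0$ is a direct summand of $N_0$. So $\bigoplus_{w<m}\mathsf B_w$ is a direct summand of $\mathsf B(N_0)$, and it lies in degrees less than $m$. The statement now follows from \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
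Let $h(z)$ be the matrix with entries
$$
h_{ij}(z)=\sum_w\dim(1_iE^w1_j)\,z^w .
$$
It is symmetric by Proposition \ref{pro:formal}, b). Thus $\mathcal E(q)=h(-q)$ is symmetric. Since $h(0)$ is the identity matrix, we have an equality of formal power series
$$
h(z)^{-1}=\sum_{k\geq0}(-1)^k\big(h(z)-1\big)^k=:\sum_{w\geq0}u_wz^w .
$$
The matrix $(h(z)-1)^k$ is the Hilbert series of $(E^+)^{\otimes k}$. So the $(i,j)$ entry of $u_w$ is $(-1)^w$ times the Euler characteristic of the complex $1_i\mathsf B_w1_j$. Let $\|u_w\|$ be the sum of the absolute values of the entries. By Proposition \ref{pro:bar} and Theorem \ref{thm:approx},
$$
\sum_{w<m}\|u_w\|\leq\ell(X_m)=O(m^n).
$$
Hence $\sum u_wz^w$ converges for $|z|<1$, and its sum is inverse to $h(z)$ there. Summation by parts gives
\begin{equation}\label{eq:pole}
\|h(z)^{-1}\|=O\big((1-|z|)^{-n}\big),\qquad|z|<1 .
\end{equation}

The polynomial $\det h(z)$ has integer coefficients and constant term $1$, and we have shown that it has no roots with $|z|<1$. Its reciprocal polynomial is therefore monic with integer coefficients, and its roots are nonzero and lie in the closed unit disc. By Kronecker's theorem they are roots of unity. This proves a).

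By a), all poles of $h(z)^{-1}$ in $\C$ lie on the unit circle. By \eqref{eq:pole} they have order at most $n$. This proves b).

Finally, for $-1<q<1$ the matrix $\mathcal E(q)$ is real, symmetric and invertible, and $\mathcal E(0)$ is the identity. By continuity it is positive definite on the whole interval. This proves c).\qed

\begin{Co}
Assume (R) or (C), and suppose that $H$ has exactly one simple finite-dimensional module $L$. Then $\sum_j\dim\Ext^j_H(L,L)z^j$ is a product of cyclotomic polynomials.
\end{Co}

\begin{Ex}
Let $G=S_{n+1}$ act on its reflection representation $\h$, and choose $c$ so that the trivial $G$-module, with $V$ acting by zero, is an $H$-module $L$. It is the only simple finite-dimensional module \cite{BEG03}. Here $a=0$, so $E=(\bigwedge V^*)^G$ and
$$
(L,L)_q=1+q^2+\dots+q^{2n}.
$$
Thus the roots of unity in Theorem \ref{thm:main} can have arbitrarily large order.
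\end{Ex}

\begin{Rem}
Conditions (R) and (C) are used only to prove Theorem \ref{thm:approx}. For the remaining groups, \cite{Lo21} sketches an extension of the perversity of wall-crossing to $\mathbb Q$-factorial terminalizations. We have not relied on that sketch, and we do not claim Theorem \ref{thm:main} for those groups.
\end{Rem}

\begin{thebibliography}{GGOR03}

\bibitem[BEG03]{BEG03} Yu. Berest, P. Etingof, V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003), 1053--1088.

\bibitem[BL21]{BL21} R. Bezrukavnikov, I. Losev, \emph{Etingof's conjecture for quantized quiver varieties}, Invent. Math. 223 (2021), 1097--1226.

\bibitem[BPW16]{BPW16} T. Braden, N. Proudfoot, B. Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque 384 (2016), 1--73.

\bibitem[Co88]{Co88} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

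\bibitem[DGMS75]{DGMS75} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[EH18]{EH18} B. Elias, M. Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem[Et12]{Et12} P. Etingof, \emph{Symplectic reflection algebras and affine Lie algebras}, Mosc. Math. J. 12 (2012), 543--565; arXiv:1011.4584.

\bibitem[EG02]{EG02} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[ES10]{ES10} P. Etingof, T. Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I. Losev, Geom. Funct. Anal. 20 (2010), 958--987.

\bibitem[Gi03]{Gi03} V. Ginzburg, \emph{On primitive ideals}, Selecta Math. 9 (2003), 379--407.

\bibitem[GGOR03]{GGOR03} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

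\bibitem[GL14]{GL14} I. Gordon, I. Losev, \emph{On category $\mathcal O$ for cyclotomic rational Cherednik algebras}, J. Eur. Math. Soc. 16 (2014), 1017--1079.

\bibitem[Ki94]{Ki94} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem[Lo17a]{Lo17a} I. Losev, \emph{Bernstein inequality and holonomic modules}, Adv. Math. 308 (2017), 941--963; arXiv:1501.01260.

\bibitem[Lo17b]{Lo17b} I. Losev, \emph{Derived equivalences for rational Cherednik algebras}, Duke Math. J. 166 (2017), 27--73; arXiv:1406.7502.

\bibitem[Lo17c]{Lo17c} I. Losev, \emph{Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}, Pure Appl. Math. Q. 13 (2017), 247--289; arXiv:1604.06678.

\bibitem[Lo21]{Lo21} I. Losev, \emph{Derived equivalences for symplectic reflection algebras}, Int. Math. Res. Not. (2021); arXiv:1704.05144.

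\bibitem[Ml26]{Ml26} B. Mladenov, \emph{Differential graded categories in holomorphic symplectic geometry}, arXiv:2604.06630.

\bibitem[Ro14]{Ro14} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014), 305--326.

\bibitem[Si92]{Si92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[SZ97]{SZ97} D. Stephenson, J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem[Ve96]{Ve96} M. Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996), 633--669.

\end{thebibliography}

\end{document}
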